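# The ground state of holographic quarkyonic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of dense matter in the deconfined geometry of the Witten-Sakai-Sugimoto model without restricting the number of baryon layers. In the chiral limit, the minimization over brane embeddings, quark densities and radial distributions of pointlike baryons reduces exactly to a problem in one variable. Quarkyonic matter consists of a charged horizon and one continuous band of baryons. It is always chirally symmetric, and its quark density is independent of the chemical potential and proportional to $T^5$. For any quark mass, this density is an upper bound for every locally stable configuration. The cold quarkyonic phase previously found with two layers therefore does not survive. The chiral transition is of first order and stays above $T=0.116/L$ at all chemical potentials, where $L$ is the separation of the flavor branes. The same free energy is the infimum within the homogeneous non-abelian ansatz, for any 't Hooft coupling.

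## 1 Introduction

At a large number of colors, dense QCD is expected to contain a quarkyonic phase, which shares properties of quark matter and of baryonic matter [1]. In simple models it is a quark Fermi sea with a shell of baryons around it [2]. Holography allows one to ask at strong coupling whether such a phase forms, and how the charge is divided between quarks and baryons.

Kovensky and Schmitt [3] constructed a quarkyonic phase in the Witten-Sakai-Sugimoto model [4, 5]. They combined quark sources with two layers of the pointlike baryons of Bergman, Lifschytz and Lippert [6]. In the chiral limit they found a first-order transition at zero temperature from baryonic matter to chirally symmetric quarkyonic matter, in which quarks carry about 3% of the charge. For heavy pions the transition became continuous. They noted that further layers lower the free energy, but reported that their main conclusions were unaffected.

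It is well known that holographic baryons spread in the radial direction. Continuous distributions were studied in Refs. [7, 8] and layered ones in Ref. [9]. The work closest to ours is the following. Ecker, Kovensky, Papadopoulos and Schmitt [10] obtained the limit of infinitely many pointlike layers for baryonic matter in the confined geometry. They also connected pointlike layers to block-like solutions of the homogeneous ansatz. The review [11] discusses that limit, carries the block-like solutions over to the deconfined geometry, and extends the quarkyonic construction to a smeared charge distribution. Thus neither a continuous baryon distribution nor its combination with quarks is our idea.

What we add is the solution of the unrestricted minimization problem, with a proof of global minimality at all temperatures and chemical potentials. To our knowledge, earlier phase diagrams were obtained by comparing selected stationary points. The exact solution confirms that quarkyonic matter exists and is chirally symmetric, and it confirms the quark-quarkyonic onset curve of Ref. [3]. At low temperature it changes the conclusion. There the ground state contains no quarks, and chiral symmetry is broken at all densities, as in the one-layer calculation [6].

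Our paper is organized as follows. Secs. 2.1 and 2.2 introduce the free energy. In Sec. 2.3 we bound the quark density for any quark mass, and in Sec. 2.4 we solve the minimization problem in the chiral limit. Secs. 3.1–3.4 derive the phase structure, and Sec. 3.5 treats the homogeneous ansatz. All arguments are analytical. Decimal numbers are values of explicit expressions or are quoted from the literature.

## 2 Setup and exact solution

### 2.1 Holographic model

We use the model and the dimensionless units of Ref. [3]: probe flavor branes in the deconfined geometry, the decompactified limit, and matter that is uniform in position space. At temperature $t$ the horizon is at $u_T=(4\pi t/3)^2$, and $f=1-u_T^3/u^3$. The chemical potential is $\mu\ge0$.

One half of the flavor branes is described by $x_4(u)$ on $[u_c,\infty)$, with $x_4(\infty)=\ell/2$. Either the branes join at $u_c>u_T$, where $x_4(u_c)=0$, or they reach the horizon, $u_c=u_T$, where $x_4$ is free. In physical units $t\ell=TL$.

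Quarks, with density $n_q\ge0$, are strings from the tip to the horizon, or horizon charge if $u_c=u_T$. A baryon at $u$ has mass
$$M(u)=\frac u3\sqrt{f(u)}\,.$$
We let the baryons be distributed according to an arbitrary finite measure $\nu\ge0$. The charge below $u$ is $Q(u)=n_q+\nu([u_c,u])$, and the total density is $n=Q(\infty)$.

### 2.2 Building blocks of the free energy

With the abelian gauge field $a(u)$, $a(\infty)=\mu$, the action density is [3, 6]
$$\int_{u_c}^\infty du\,u^{5/2}\sqrt{g-a'^2}+n_q[u_c-u_T-a(u_c)]+\int(M-a)\,d\nu+F_m\,,\qquad g\equiv1+u^3fx_4'^2\,.$$
The quark mass term $F_m$ [12] depends only on the embedding and vanishes in the chiral limit. Gauss' law gives $a'=\sqrt g\,Q/\sqrt{u^5+Q^2}$. Eliminating $a$ yields
$$F=\int_{u_c}^\infty du\,\sqrt{g\,(u^5+Q^2)}+n_q(u_c-u_T)+\int M\,d\nu-\mu n+F_m\,.\tag{1}$$
The usual state-independent divergence is subtracted throughout. The free energy density $\Omega$ is the infimum of $F$. In Ref. [3], $\nu$ is a single delta function.

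At $t>0$ we can set $u_T=1$. The general case is recovered by $\mu\to\mu/u_T$ and $\ell\to\ell\sqrt{u_T}=4\pi t\ell/3$, with densities in units of $u_T^{5/2}$. We write $y=u^3$ and $R_q=\sqrt{u^5+q^2}$, and collect four facts.

**(a)** $M$ is increasing and strictly concave, since
$$M'^2=\frac19+\frac{8y+1}{36y(y-1)}\,.$$

**(b)** For $u>1$ we have $M(u)\le u-1$ if and only if $u\ge c_s$, where
$$c_s=\frac{5+\sqrt{33}}8\simeq1.34307\,.$$
Indeed, equality is equivalent to $8u^2-10u-1=0$.

**(c)** For $u\ge c_s$ the function
$$Q_0(u)\equiv\frac{u^{5/2}M'}{\sqrt{1-M'^2}}=\frac{u^{5/2}(2y+1)}{\sqrt{32y^2-40y-1}}\tag{2}$$
is strictly increasing, while $Q_0/u^{5/2}$ is decreasing. The second claim follows from (a). For the first we compute
$$\frac{d\ln Q_0^2}{d\ln y}=\frac53-\frac2{2y+1}-\frac{40y+2}{32y^2-40y-1}\,.$$
This is positive at $y=12/5<c_s^3$, and both subtracted terms decrease from there on. We write $q_0\equiv Q_0(c_s)\simeq1.289$.

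**(d)** For $q>0$ let
$$D_q(v)=M(v)-\int_1^v\frac{q\,du}{R_q}\,.$$
By (b), $D_q>0$ on $(1,c_s]$. For $v\ge c_s$, the derivative $D_q'(v)$ has the sign of $Q_0(v)-q$. Hence the minimum of $D_q$ on $[c_s,\infty)$ lies at $c_s$ if $q\le q_0$, and at $Q_0(v)=q$ otherwise. The minimal value decreases strictly with $q$ and is negative for large $q$. It therefore vanishes at a unique $q=c_3$, with location $v=c_1$.

The conditions $Q_0(c_1)=c_3$ and $D_{c_3}(c_1)=0$ are the onset conditions solved in Ref. [3], from where we quote
$$c_1\simeq1.92863\,,\qquad c_3\simeq2.15067\,,\qquad c_2\equiv\int_1^\infty\frac{c_3\,du}{R_{c_3}}\simeq1.12171\,.\tag{3}$$

At $t=0$ we simply have $M=u/3$ and $Q_0=u^{5/2}/\sqrt8$.

### 2.3 A bound on the quark density

**Result 1.** *Take any quark mass, chemical potential and embedding. If $F$ cannot be lowered to first order by converting quarks into baryons, then*
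$$n_q\le c_3\,u_T^{5/2}=c_3\left(\frac{4\pi t}3\right)^5,\tag{4}$$
*and $n_q=0$ whenever $u_c>c_su_T$. In particular, $n_q=0$ at zero temperature.*

Suppose $n_q>0$, and convert a small charge $\epsilon$ into baryons at $v\ge u_c$. This lowers $Q$ by $\epsilon$ on $[u_c,v)$ and leaves $n$ and $F_m$ unchanged. Thus
$$\frac{\partial F}{\partial\epsilon}=M(v)-(u_c-u_T)-\int_{u_c}^v\frac{\sqrt g\,Q\,du}{\sqrt{u^5+Q^2}}\,,$$
and this must be non-negative for all $v$.

The choice $v=u_c$ gives $u_c\le c_su_T$, by (b). Using $g\ge1$ and $Q\ge n_q$, we also obtain
$$M(v)\ge\int_{u_T}^v\frac{n_q\,du}{\sqrt{u^5+n_q^2}}\qquad(v\ge u_c)\,.$$
At $t>0$ we take $v=c_1u_T$, and (d) gives Eq. (4). At $t=0$ we have $u_c=0$. The right-hand side is then $v+o(v)$ for small $v$, which exceeds $v/3$, a contradiction. ∎

Every zero-temperature quarkyonic configuration of Ref. [3] is therefore unstable, rather than metastable. This includes the configurations responsible for the zero-temperature continuity at large pion mass.

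For nonzero quark mass one cannot ask for a global minimum. If the branes join at very large $u_c$, the negative term $F_m$ grows exponentially in $u_c$, while the other terms grow like a power. From now on we work in the chiral limit.

### 2.4 Global minimum in the chiral limit

For $k\ge0$, define $u_k\ge u_T$ by $u_k^4\sqrt{f(u_k)}=k$, and let
$$W_k(u)=\max\left\{u^5-\frac{k^2}{u^3f},\,0\right\},\qquad Q_k(u)=Q_0(u)\sqrt{\frac{W_k(u)}{u^5}}\,.$$
Note that $W_k>0$ exactly for $u>u_k$. For $q>0$ we define
$$E_k(q,v)=M(v)+\int_v^\infty\frac{q\,du}{\sqrt{W_k+q^2}}\,,\qquad\mu_k(q)=\min_{v\ge u_T}E_k(q,v)\,.\tag{5}$$
The function $\mu_k(q)$ is continuous, strictly increasing and unbounded. Let $n_k$ solve $\mu_k(n_k)=\mu$, with $n_k=0$ if there is no solution. We write $[x]_+=\max(x,0)$.

**Result 2.** *For all $t,\mu\ge0$,*
$$\Omega=\min_{k\ge0}\left[\frac{k\ell}2+G(k)\right],\qquad G(k)=\int_{u_T}^\infty du\,\sqrt{W_k}-\int_0^\infty dq\,[\mu-\mu_k(q)]_+\,.\tag{6}$$
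*The ground states correspond one-to-one to the minimizing values of $k$. They have $u_c=u_k$, $n=n_k$, and*
$$x_4'=\frac k{u^3f\sqrt{W_k+Q^2}}\,,\qquad Q(u)=\begin{cases}n_q&u\le u_1\,,\\ Q_k(u)&u_1\le u\le u_2\,,\\ n&u\ge u_2\,.\end{cases}\tag{7}$$
*The baryons, if present, fill a single band $[u_1,u_2]$ with $u_1\ge c_su_T$. The value $k=0$ describes straight, chirally symmetric branes.*

*Step 1: removing the embedding.* Given any configuration, choose $k$ such that $u_k=u_c$. For $u\ge u_c$ the Cauchy-Schwarz inequality gives
$$\sqrt{(1+u^3fx_4'^2)(u^5+Q^2)}\ge\sqrt{W_k+Q^2}+kx_4'\,,$$
with equality exactly for the $x_4'$ in Eq. (7). The last term integrates to $k\ell/2$.

Now extend $Q$ by the constant $n_q$ to $[u_T,u_c)$. Since $W_k=0$ there, the string energy is the integral of $\sqrt{W_k+Q^2}$ over this interval. Hence
$$F\ge\frac{k\ell}2+\mathcal G_k[Q]\,,\qquad\mathcal G_k[Q]\equiv\int_{u_T}^\infty du\,\sqrt{W_k+Q^2}+\int M\,dQ-\mu n\,.\tag{8}$$
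We minimize $\mathcal G_k$ over all non-decreasing $Q\ge0$ on $[u_T,\infty)$. Quarks count as charge located at $u_T$, where $M=0$.

*Step 2: slicing the charge.* Let $v(q)=\inf\{u:Q(u)\ge q\}$ be the position of the slice of charge labeled by $q$. We insert
$$\sqrt{W_k+Q^2}=\sqrt{W_k}+\int_0^Q\frac{q\,dq}{\sqrt{W_k+q^2}}$$
and exchange the integrations. This gives
$$\mathcal G_k[Q]=\int_{u_T}^\infty du\,\sqrt{W_k}+\int_0^ndq\,[E_k(q,v(q))-\mu]\ \ge\ G(k)\,.\tag{9}$$
This layer-cake decomposition is an off-shell counterpart of the observation [11] that the equations for discrete layers can be solved successively. Equality in Eq. (9) requires that $n=n_k$ and that each $v(q)$ minimizes $E_k(q,\cdot)$. We have to check that these minimizers form an allowed profile.

There is no minimizer in $(u_T,u_k]$. On this interval $\partial_vE_k=M'-1$, which is negative at $t=0$. At $t>0$ it is strictly decreasing, so a stationary point has a larger $E_k$ than $v=u_T$.

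For $q'>q$, the difference $E_k(q',v)-E_k(q,v)$ decreases strictly on the remaining set $\{u_T\}\cup(u_k,\infty)$. Adding the two minimality conditions then shows that $v(q')\ge v(q)$. This is the standard argument for submodular functions [13].

A minimizer $v>u_k$ must be at least as good as $u_T$. This implies $M(v)\le v-u_T$, and thus $v\ge c_su_T$. It is also stationary, which means $q=Q_k(v)$. By (c), $Q_k$ is strictly increasing in this region, because $W_k/u^5$ is non-decreasing.

So the slices up to some $n_q$ are quarks, and all further slices sit at $Q_k^{-1}(q)$. This is the profile in Eq. (7), and it is the unique minimizer of $\mathcal G_k$.

*Step 3: the bound is attained.* The bracket in Eq. (6) is continuous in $k$. It tends to infinity with $k$, because $\mu_k\ge\mu_0$ implies
$$G(0)-G(k)\le\int_{u_T}^\infty du\,(u^{5/2}-\sqrt{W_k})=O(k^{7/8})\,.$$
Thus it has a minimizer $k$. If $k=0$, straight branes attain the bound.

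If $k>0$, fix the optimal $Q$. The function $k'\ell/2+\mathcal G_{k'}[Q]$ is then minimal at $k'=k$. We may differentiate under the integral, because the inverse square-root singularities at $u_{k'}$ are uniformly integrable. The result is
$$\frac\ell2=\int_{u_k}^\infty\frac{k\,du}{u^3f\sqrt{W_k+Q^2}}\,.$$
The embedding (7) therefore satisfies the boundary condition, and it saturates Eqs. (8) and (9). Conversely, any ground state must saturate both inequalities. ∎

In particular, no configuration with a finite, nonzero number of baryon layers is ever a ground state.

## 3 Results and discussion

### 3.1 Quark saturation in the quarkyonic phase

For $k=0$ and $u_T=1$ we have $E_0(q,v)-E_0(q,1)=D_q(v)$. By (d), slices with $q<c_3$ sit at the horizon, and slices with $q>c_3$ sit at $Q_0^{-1}(q)$. This proves the following.

**Result 3.** *At $t>0$, the chirally symmetric state of lowest free energy is pure quark matter for $\mu\le c_2u_T$. For $\mu>c_2u_T$ it is quarkyonic, with*
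$$n_q=c_3u_T^{5/2}\,,\quad u_1=c_1u_T\,,\quad n=Q_0(u_2)\,,\quad\mu=M(u_2)+\int_{u_2}^\infty\frac{n\,du}{\sqrt{u^5+n^2}}\,.\tag{10}$$

The bound (4) is thus saturated throughout the quarkyonic phase. Once baryons appear, the quark density and the inner edge of the band no longer depend on $\mu$. All additional charge goes to the outer edge, and the baryon fraction $1-c_3u_T^{5/2}/n$ tends to one. The geometry resembles an electron cloud above a charged black hole [14].

The density is continuous at the onset. From Eq. (5) and an integration by parts,
$$\frac{\partial\mu}{\partial n}=\int_v^\infty\frac{u^5\,du}{R_n^3}=\frac25\left[\frac{\mu-M(v)}n+\frac v{R_n(v)}\right].$$
Here $v=1$ just below the onset and $v=c_1$ just above it, which gives $0.377$ and $0.236$ respectively. The transition is of second order, and the susceptibility jumps by a factor $1.60$.

At $t=0$ the band extends down to $u=0$, and
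$$G(0)=-\frac27\left[\frac{8^{1/5}}3+\int_{8^{1/5}}^\infty\frac{du}{\sqrt{1+u^5}}\right]^{-5/2}\mu^{7/2}\simeq-0.419\,\mu^{7/2}\,.$$
This is lower than the two-layer quarkyonic result $-0.371\,\mu^{7/2}$ [3]. We now show that connected branes are lower still.

### 3.2 Chiral phase transition

Let $\Delta(k,\mu)=G(0)-G(k)$, and for $u_T=1$ define
$$\Lambda(\mu)=\sup_{k>0}\frac{2\Delta(k,\mu)}k\,.$$

**Result 4.** *At $t>0$, chiral symmetry is broken for $4\pi t\ell/3<\Lambda(\mu/u_T)$ and restored for $4\pi t\ell/3>\Lambda(\mu/u_T)$. The function $\Lambda$ is continuous and strictly decreasing, and the transition is of first order everywhere. Moreover,*
$$t_\infty\equiv\frac{3\Lambda(\infty)}{4\pi\ell}>\frac{0.116}\ell\,.\tag{11}$$
*At $t=0$, chiral symmetry is broken for all $\mu$.*

The criterion itself restates Eq. (6). For $k>0$ we have $\mu_k(q)>\mu_0(q)$. Therefore
$$\partial_\mu\Delta=n_k-n_0<0\qquad(\mu>0)\,.\tag{12}$$
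For the remaining claims we need two estimates.

*A lower bound on $\Delta$.* Let $a(u)$ be any function on $[u_T,\infty)$ with $|a'|\le1$, $a\le M$ and $a(\infty)=\mu$. We have
$$\sqrt{W_k+Q^2}\ge\sqrt{W_k(1-a'^2)}+Qa'\,,\qquad\int Qa'\,du=\mu n-\int a\,dQ\,.$$
It follows that
$$G(k)\ge\int_{u_T}^\infty du\,\sqrt{W_k(1-a'^2)}\,.\tag{13}$$

Now let $u_k>c_su_T$. By (b), $E_k(q,u_k)<E_k(q,u_T)$, so the optimal profile has no quarks and its band starts at $u_k$. For $u\ge u_k$, its gauge field is
$$a=\mu-\int_u^\infty\frac{Q\,du}{\sqrt{W_k+Q^2}}\,.$$
This equals $M$ on the band, and it obeys $0\le a'\le M'$ and $a\le M$. It therefore saturates Eq. (13). Continue it in any allowed way down to $u_T$, and use the same function in Eq. (13) at $k=0$. We obtain
$$\Delta(k,\mu)\ge\int_{u_T}^\infty du\,(u^{5/2}-\sqrt{W_k})\sqrt{1-a'^2}\,.\tag{14}$$

*A change of variables.* Set $u_T=1$ and $c=u_k$, and define
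$$\kappa(u)=u^{5/2}\sqrt{u^3-1}\,,\qquad z=\frac{k^2}{\kappa^2}\,,\qquad\eta(u)=\frac{u\sqrt{u^3-1}}{8u^3-5}\,.$$
Then $W_k=u^5(1-z)$ for $u\geq c$, and $u^{5/2}du=2\eta\,d\kappa=k\,\eta\,z^{-3/2}|dz|$. With $w=8u^3-5$,
$$\frac{d\ln\eta}{d\ln\kappa}=-\frac18-\frac3{8w}+\frac{45}{4w^2}\ \ge\ -\frac{41}{320}\,.\tag{15}$$
This expression decreases until it reaches its minimum at $w=60$. Hence $\eta(u)\ge\eta(c)\,z^{41/640}$ for $u\ge c$.

Let $\Phi(z)/z$ be non-negative and non-decreasing. Chebyshev's integral inequality, for the probability measure $dz/(2\sqrt z)$, then gives
$$\int_c^\infty du\,u^{5/2}\,\Phi(z)\ \ge\ \frac{320}{361}\,k\,\eta(c)\int_0^1dz\,z^{-3/2}\,\Phi(z)\,.\tag{16}$$

*Zero temperature.* Continue $a$ linearly to $a(0)=0$. Then $0\le a'\le1/3$ everywhere, and Eq. (14) gives
$$\Delta(k,\mu)\ge\sqrt{8/9}\,\Delta(k,0)\,,\qquad\Delta(k,0)=Ck^{7/8}\,,\quad C>0\,.$$
This exceeds $k\ell/2$ for small $k$, so chiral symmetry is broken. In fact, the minimum of $k\ell/2-Ck^{7/8}$ is proportional to $-C^8$. At any $\mu$, the free energy gained by breaking chiral symmetry is thus at least $(8/9)^4\simeq62\%$ of its vacuum value.

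*Nonzero temperature.* By Eq. (12) it suffices to consider $\mu\ge c_2$. Choose $u_k=c_1$. Then $\mu>M(c_1)$, the band is not empty, and $a(c_1)=M(c_1)$. For $u<c_1$ take $a=\int_1^uc_3\,du/R_{c_3}$. By (d), this matches continuously and obeys $a\le M$. The interval $[1,c_1]$ contributes to Eq. (14) the amount
$$J=\int_1^{c_1}\frac{u^5\,du}{R_{c_3}}=\frac27\left[c_1\sqrt{c_1^5+c_3^2}-\sqrt{1+c_3^2}-c_3M(c_1)\right]\simeq2.0392\,.$$

For $u>c_1$ we use
$$\sqrt{1-a'^2}\ge s\equiv\sqrt{1-M'(c_1)^2}\simeq0.9232$$
and apply Eq. (16) with $\Phi=1-\sqrt{1-z}$. The $z$ integral equals $\pi-2$. With $k=\kappa(c_1)\simeq12.835$ and $\eta(c_1)\simeq0.09147$, we find for all $\mu$
$$\Lambda(\mu)\ge\frac{2J}k+\frac{640}{361}(\pi-2)\,s\,\eta(c_1)>0.488\,.$$
This proves Eq. (11).

Finally, $\eta$ is bounded and vanishes as $u\to1$ and as $u\to\infty$. Hence
$$\frac{\Delta(k,\mu)}k\le\frac{\Delta(k,0)}k=\frac2k\int_0^k\eta\,d\kappa+\int_0^1dz\,z^{-3/2}(1-\sqrt{1-z})\,\eta$$
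is bounded by a function that vanishes as $k\to0$ and as $k\to\infty$. The supremum defining $\Lambda$ is therefore attained in a compact subset of $k>0$ that does not depend on $\mu$. Together with Eq. (12), this shows that $\Lambda$ is continuous and strictly decreasing. At the transition $k$ jumps to zero, and for $\mu>0$ the density jumps by $n_0-n_k>0$. ∎

### 3.3 Quarkyonic matter is chirally symmetric

Result 1 still allows strings on connected branes if the tip is close to the horizon. We now exclude this possibility.

**Result 5.** *In the chiral limit, no ground state with connected branes contains quarks.*

By Result 1 we may assume $t>0$, and we set $u_T=1$. Suppose that a ground state has $k>0$ and $n_q>0$, so that $c\equiv u_k\le c_s$. We show that its free energy exceeds $G(0)$.

*Comparison with straight branes.* Write $R=\sqrt{u^5+Q^2}$ and $S=\sqrt{W_k+Q^2}$, so that $\sqrt g=R/S$ by Eq. (7). Define
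$$O=\int_c^\infty du\left(\frac{R^2}S-R\right),\qquad I_0=\frac27(c^{7/2}-1)\,,\qquad\gamma(q)=\int_1^cdu\left(1-\frac q{R_q}\right).$$
Here $O$ is the energy needed to bend the branes. We slice $F-O$ as in Eq. (9). The cost of a slice is
$$\tilde\mu(q)=\begin{cases}E_0(q,1)+\gamma(q)&q\le n_q\,,\\E_0(q,v(q))&q>n_q\,.\end{cases}$$
In both cases $\mu_0\le\tilde\mu\le\mu_k$. Subtracting $G(0)$ gives
$$F-G(0)=O-I_0+\int_0^ndq\,(\tilde\mu-\mu_0)+X\,,\qquad X\equiv\int_n^\infty dq\,[\mu-\mu_0]_+\,.$$

Let $P=\max\{n_q,\min(n,q_0)\}$. For $n_q<q\le P$ we have $q\le q_0$ and $v(q)\ge c_s$. Then (d) gives $D_q(v(q))\ge D_q(c_s)\ge\gamma(q)$. Consequently,
$$\tilde\mu(q)\ge E_0(q,1)+\gamma(q)\ge\mu_0(q)+\gamma(q)\qquad\text{for all }q\le P\,.\tag{17}$$
Integrating over $q$ yields
$$F-G(0)\ge O-I+X\,,\qquad I\equiv\int_1^cdu\,(R_P-P)\,.\tag{18}$$

Introduce $x=P/c^{5/2}$, $\rho=\sqrt{1+x^2}$ and the decreasing function $\omega(x)=\sqrt{1+x^2}-x$. Then
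$$I=\int_1^cdu\,u^{5/2}\,\omega(P/u^{5/2})\le I_0\,\omega(x)\,.$$

*The bending energy.* We claim that $Q\le xu^{5/2}$ for $u\ge c$. This is clear if $n\le q_0$, because then $P=n$. Otherwise $P\ge q_0$. Below the band we have $Q=n_q\le P$. On and above it, (c) gives $Q\le Q_0\le q_0(u/c_s)^{5/2}\le xu^{5/2}$.

The integrand of $O$ is $R\,[(1-zu^5/R^2)^{-1/2}-1]$, which decreases with $R$. Since $R\le\rho\,u^{5/2}$, it is at least $u^{5/2}\Phi(z)$, where
$$\Phi=\rho\left[(1-z/\rho^2)^{-1/2}-1\right],\qquad\int_0^1dz\,z^{-3/2}\Phi=2\,\omega(x)\,.$$
Eq. (16) now gives
$$O\ge\frac{320}{361}\,\frac{I_0\,\omega(x)}{\Psi(c)}\,,\qquad\Psi(c)\equiv\frac{I_0}{2k\eta(c)}=\frac{(1-c^{-7/2})(8c^3-5)}{7(c^3-1)}\,.\tag{19}$$

Regarding $\eta$ as a function of $\kappa$, we can write $\Psi=\int_0^1d\sigma\,\eta(\sigma k)/\eta(k)$. By Eq. (15), $\ln\eta$ is concave in $\ln\kappa$ for $u\le c_s$, so $\Psi$ increases with $c$. We have
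$$\Psi(1.27)<0.880\,,\qquad\Psi(c_s)<0.930\,,\qquad\frac{320}{361}>0.886\,.$$
For $c\le1.27$ it follows that $O>I$, and we are done. For $1.27<c\le c_s$ we have $O>0.95\,I_0\,\omega(x)$. It remains to show that $I-X\le0.95\,I_0\,\omega(x)$ in this range.

*Case $x/\rho\ge1/4$.* For $b\ge1$ we have $-\partial\ln\omega(bx)/\partial\ln b\ge1/4$, and thus $\omega(bx)\le b^{-1/4}\omega(x)$. Taking $b=(c/u)^{5/2}$ gives
$$\frac I{I_0\,\omega(x)}\le\frac{28}{33}\,\frac{1-c^{-33/8}}{1-c^{-7/2}}\,.$$
The right-hand side is the weighted mean of $(u/c)^{5/8}$ over $[1,c]$, and it decreases with $c$. At $c=1.27$ it is below $0.94$.

*Case $x/\rho<1/4$.* Now $P<c^{5/2}/\sqrt{15}<q_0$, and therefore $P=n$. By Eq. (17),
$$\mu=\mu_k(n)\ge\tilde\mu(n)\ge E_0(n,1)+\gamma(n)\,.$$
Since $\partial_qE_0(q,1)\le\int_1^\infty u^{-5/2}du=2/3$, we have $\mu-\mu_0(q)\ge\gamma(n)-\frac23(q-n)$ for $q\ge n$. Hence $X\ge\frac34\gamma(n)^2$.

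By convexity, $(c^{5/2}-c)/(c-1)$ and $I_0/(c-1)$ are largest at $c=c_s$. This gives
$$\gamma(n)\ge c-1-\frac{2(c^{5/2}-c)}{3\sqrt{15}}\ge0.62\,(c-1)\,,\qquad I_0\le1.51\,(c-1)\,.$$
With $c-1>0.27$ we find $X>0.05\,I_0\ge0.05\,I_0\,\omega(x)$.

In both cases Eq. (18) gives $F>G(0)$, which is the required contradiction. ∎

### 3.4 Quarkyonic matter in the phase diagram

In the chiral limit there are therefore four phases, and no others.

| Phase | Region | Charge |
|---|---|---|
| mesonic | $4\pi t\ell/3<\Lambda(\mu/u_T)$, $\ \mu\le M(u_c)$ | none |
| baryonic | $4\pi t\ell/3<\Lambda(\mu/u_T)$, $\ \mu>M(u_c)$ | band starting at the tip |
| quark | $4\pi t\ell/3>\Lambda(\mu/u_T)$, $\ \mu\le c_2u_T$ | horizon |
| quarkyonic | $4\pi t\ell/3>\Lambda(\mu/u_T)$, $\ \mu>c_2u_T$ | saturated horizon and detached band |

We make the following observations.

- At $\mu=0$ the chiral transition is at $t_0\simeq0.154/\ell$ [15]. For $t_\infty<t<t_0$, chiral symmetry is restored exactly once as $\mu$ increases. The critical chemical potential diverges as $t\to t_\infty$, so the transition line has a horizontal asymptote above $0.75\,t_0$.

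- Quarkyonic matter occupies an unbounded region, all of which lies above $t_\infty$. With the fit $L^{-1}\simeq790$ MeV of Ref. [3], it requires temperatures above 91 MeV. The two-layer calculation instead found a transition at $T=0$ for a quark chemical potential of about 970 MeV, and at $T\simeq80$ MeV for 500 MeV. Neither transition remains.

- The 3% quark fraction of the cold two-layer solution has a simple interpretation. At $t=0$, horizon charge enters Eq. (1) exactly like an extra baryon layer at $u=0$, where the baryon mass vanishes. It stands in for the inner part of the band, which the two-layer ansatz cannot resolve.

We have bounded $t_\infty$ but not evaluated it. We have also not shown that the minimizing $k$ is unique inside the chirally broken region. None of the above results depends on this.

### 3.5 Beyond pointlike baryons

One might expect different results from the homogeneous ansatz [7], in which baryons are described by a non-abelian profile $h(u)$ with finitely many jumps. With the factorized Dirac-Born-Infeld prescription of Refs. [16, 17], the Lagrangian is
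$$u^{5/2}\sqrt{(g+g_1-a'^2)(1+g_2)}-aQ'\,,$$
where
$$g_1=\frac{3fh'^2}4\,,\qquad g_2=\frac{3\lambda_0^2h^4}{4u^3}\,,\qquad Q'=\frac{9\lambda_0}4h^2h'\,.$$
Here $\lambda_0=\lambda/(4\pi)$, with $\lambda$ the 't Hooft coupling. As usual, derivatives are taken between the jumps, so that $Q$ is continuous. The quark terms are unchanged.

**Result 6.** *In the chiral limit and for every $\lambda>0$, the infimum of the free energy over all embeddings, quark densities and profiles $h$ equals $\Omega$ in Eq. (6).*

Eliminating $a$ gives the integrand
$$\sqrt{(g+g_1)(u^5+Q^2+u^5g_2)}\ \ge\ \sqrt{g\,(u^5+Q^2)}+u^{5/2}\sqrt{g_1g_2}\,.\tag{20}$$
The last term equals $M|Q'|$, so this is a Bogomolny-type bound by the integrand of Eq. (1).

If $Q$ is not monotonic, replace it by $\tilde Q(u)=[\inf_{v\ge u}Q(v)]_+$. This function is non-decreasing and satisfies
$$\tilde Q\le|Q|\,,\qquad d\tilde Q\le|dQ|\,,\qquad\tilde Q(u_c)\le n_q\,,\qquad\tilde Q(\infty)\ge n\,.$$
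No term of the free energy increases under this replacement. The free energy is therefore at least $\Omega$.

For the converse, keep the embedding of a ground state and approximate its band by finitely many layers at interior points. Replace each layer by a block in which $h$ jumps from zero to some $h_0>0$ and then follows
$$h'=\lambda_0\,u\,h^2\sqrt{\frac g{f\,(u^5+Q^2)}}\,.$$
The block ends, and $h$ drops to zero, when it has accumulated the charge of the layer. This equation is the equality condition in Eq. (20). The width of each block tends to zero as $h_0\to\infty$. By dominated convergence, the free energy approaches that of the layers, and then $\Omega$ as the number of layers grows. ∎

Thus no block-like solution of this action, with or without quarks, has a free energy below Eq. (6). Any dependence of the equilibrium pressure on $\lambda$, beyond the overall units, comes from restricting the profiles, for instance by limiting the number of jumps. The statement concerns the action written above. We make no claim about other prescriptions for the non-abelian action, such as the symmetrized trace adopted in Ref. [11].

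## 4 Summary and outlook

We have minimized the free energy of quarks and pointlike baryons in the deconfined Witten-Sakai-Sugimoto model over all embeddings and radial charge distributions. In the chiral limit the result is Eq. (6), which is also the infimum within the homogeneous ansatz.

Quarkyonic matter is a true ground state of the model, and it is always chirally symmetric. Its quark density saturates at $c_3(4\pi t/3)^5$. This value bounds the quark density of every stable state at any quark mass, so quarks are absent at zero temperature. For massless quarks, chiral symmetry remains broken at all densities for $T\le0.116/L$.

These are statements about the probe approximation with spatially uniform matter. Backreaction becomes important at large densities, and we have not considered inhomogeneous phases or pairing. For nonzero quark mass we have obtained only the stability bound, not the phase diagram.

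Our results indicate what a cold holographic quarkyonic phase would require. The instability in Sec. 2.3 arises because a small amount of baryon charge can be placed anywhere at the cost $M(u)$ alone. A short-range repulsion between overlapping instantons would raise this cost. It would be interesting to find out whether that suffices to stabilize quarks at zero temperature.
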